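\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\mt}{\emptyset}
\newcommand{\ol}{\overline}
\newcommand{\inv}{\operatorname{inv}}
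\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[Gauge-invariant ideals through the Fock module]
{A short proof of the parametrisation of gauge-invariant ideals for
strong compactly aligned product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dessi and Kakariadis proved that, for a strong compactly aligned product
system over $\bZ_+^d$, the gauge-invariant ideals of the
Toeplitz-Nica-Pimsner algebra correspond to NT-$2^d$-tuples of ideals of
the coefficient algebra. We give a short proof of the full theorem. It
rests on a membership test: an element of a core belongs to a given ideal
exactly when it maps the Fock module into an explicit submodule. The test
shows that a gauge-invariant ideal is determined by its tuple, and the
same submodules produce an ideal with any prescribed NT-$2^d$-tuple.
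Along the way we identify the NT-$2^d$-tuples with the T-families of
Bilich that satisfy one compactness condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Product systems}

Katsura \cite{Kat07} classified the gauge-invariant ideals of the
Toeplitz algebra of a C*-correspondence by pairs of ideals of the
coefficient algebra $A$; see also \cite{Fre23, Kwa13}. In higher rank,
the correspondence is replaced by a compactly aligned product system $X$
over $\bZ_+^d$, and the Toeplitz algebra by Fowler's algebra $\NT_X$
\cite{Fow02}. Dor-On and Kakariadis \cite{DK21} introduced strong compact
alignment, and showed that under this hypothesis the Cuntz-Nica-Pimsner
algebra of Sims and Yeend \cite{SY10} is governed by $2^d$ ideals of $A$.
Under the same hypothesis, Dessi and Kakariadis
\cite[Theorem 4.2.3]{DeK23} then classified all gauge-invariant ideals of
$\NT_X$ by what they call NT-$2^d$-tuples.

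\subsection{Motivation}

The proof in \cite{DeK23} goes through relative Cuntz-Nica-Pimsner
algebras, a Gauge-Invariant Uniqueness Theorem, and an analysis of the
maximal tuples that induce a given ideal. It also draws on the injectivity
theorem of \cite{SY10} and on faithfulness of the Fock representation.

More is known when $X$ is \emph{proper}, meaning that all left actions are
by compact operators. Here Bilich \cite{Bil23} independently obtained a
classification by \emph{T-families}, whose definition is a single
identity. His proof applies \cite{DK21} to an extended product system, and
he points out that this construction does not immediately generalise to
non-proper systems. Dessi \cite{Des26} has since shown that the two kinds
of tuples agree for proper systems.

Our aim is a direct proof in the generality of \cite{DeK23}. It uses no
uniqueness or injectivity theorem for Cuntz-type algebras, no maximal
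tuples, no extended system and no faithfulness of the Fock representation.
The only results taken as known are the basic facts recalled in
Section~\ref{S:prelim}.

\subsection{Description of main results}

With notation as in Section~\ref{S:prelim}, every ideal $\fJ$ of $\NT_X$
gives a tuple
\begin{equation}\label{eq:LJ}
\L^\fJ_F := \{a\in A \mid \ol\pi(a)\in \fJ+B_{(0,1_F]}\},
\qquad F\subseteq[d].
\end{equation}
In the other direction, an NT-$2^d$-tuple $\L$ (Definition~\ref{D:NT})
gives the kernel $\fJ^\L$ of the canonical map
$\NT_X\to\NO([\L]_{\L_\mt},[X]_{\L_\mt})$. We prove the following
statement, which is Theorem 4.2.3 together with Theorem D of
\cite{DeK23}.

\medskip\noindent
{\bf Theorem A.} \emph{(Theorem \ref{T:main})
Suppose that $X$ is strong compactly aligned. Then $\fJ\mapsto\L^\fJ$ and
$\L\mapsto\fJ^\L$ are mutually inverse, inclusion-preserving maps between
the gauge-invariant ideals of $\NT_X$ and the NT-$2^d$-tuples of $X$. The
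ideal $\fJ^\L$ is generated by the elements
\begin{equation}\label{eq:rel}
\ol\pi(a)+\sum_{0\neq r\leq 1_F}(-1)^{|r|}\,\ol\psi_r(k_r),
\end{equation}
where $F\subseteq[d]$, $a\in\L_F$, and $k_r\in\bK(X_r)$ satisfies
$[k_r]_{\L_\mt}=[\phi_r(a)]_{\L_\mt}$ for each $r$.}
\medskip

For $m,n\in\bZ_+^d$ put $G(m,n):=\{i\in[d]\mid n_i<m_i\}$. A tuple of
ideals $\L$ determines closed submodules of the Fock module $\F X$, namely
\begin{equation}\label{eq:Y}
Y_m(\L):=\bigoplus_{n\in\bZ_+^d}X_n\,\L_{G(m,n)},\qquad m\in\bZ_+^d .
\end{equation}
The proof is organised around the following test.

\medskip\noindent
{\bf Theorem B.} \emph{(Theorem \ref{T:test})
Suppose that $X$ is compactly aligned and that $\fJ$ is an ideal of
$\NT_X$. An element $f$ of the core $B_{[0,m]}$ lies in $\fJ$ if and only
if $f\,\F X\subseteq Y_m(\L^\fJ)$.}
\medskip

Injectivity of $\fJ\mapsto\L^\fJ$ on gauge-invariant ideals follows at
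once. For surjectivity we turn the test into a definition, and set
\begin{equation}\label{eq:FL}
\fF^\L:=\ol{\{f\in\NT_X \mid f\,\F X\subseteq Y_m(\L)
\text{ for some } m\in\bZ_+^d\}}.
\end{equation}
A norm formula for T-families shows that this ideal has the required
tuple. What remains is an algebraic comparison of two definitions.

\medskip\noindent
{\bf Theorem C.} \emph{(Proposition \ref{P:NT=T})
Suppose that $X$ is strong compactly aligned. The NT-$2^d$-tuples of $X$
are the T-families $\L$ for which $\L_{[d]}$ acts by compact operators on
$[X_i]_{\L_\mt}$ for every $i\in[d]$.}
\medskip

Several ingredients come from earlier work. T-families are due to Bilich
\cite[Definition 4.2]{Bil23}, who also works with projections in the
bidual. For proper systems Theorem C is Dessi's \cite[Theorem A]{Des26},
and one of his two proofs is also directly from the definitions. The
projections $q_F$, their commutation relations, and the argument for
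Lemma~\ref{L:compact} are from \cite{DK21, Fow02}. Cutting a core along
such projections is a technique of Laca and Raeburn \cite{LR96} and of
Fowler \cite{Fow02}. Fock modules with summands reduced by varying ideals
appear in the work of Sims and Yeend \cite{SY10} and of Sehnem
\cite{Seh19}. Theorem B is close in spirit to the rank-one norm formulas
of Kwa\'sniewski and Lebedev \cite{KL13, Kwa13}, and to Yamashita's
description of the core of the Cuntz-Nica-Pimsner algebra \cite{Yam09}.
Our contribution is to apply this circle of ideas to an arbitrary ideal,
through Lemma~\ref{L:bidual}, and to obtain existence from
\eqref{eq:FL}.

\subsection{Contents of sections}

Section~\ref{S:prelim} collects definitions and standard facts.
Section~\ref{S:T} proves Theorem B and studies the ideal $\fF^\L$, using
compact alignment only. Section~\ref{S:NT} proves Theorems C and A.
Section~\ref{S:app} treats relative Cuntz-Nica-Pimsner algebras, and
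records what the method gives without strong compact alignment.

\section{C*-correspondences and product systems}\label{S:prelim}

\subsection{Notation}

Put $[d]=\{1,\dots,d\}$ and let $e_1,\dots,e_d$ be the generators of
$\bZ_+^d$. The order and the operations $\vee,\wedge$ are coordinatewise.
We put $|n|=\sum_i n_i$ and $1_F=\sum_{i\in F}e_i$, and $n\perp F$ means
that $n_i=0$ for all $i\in F$. An index $e_i$ is shortened to $i$, as in
$X_i$ or $\phi_i$.

Ideals are closed and two-sided, and $[S]$ is the closed linear span of
$S$. A \emph{tuple} is a family $\L=\{\L_F\}_{F\subseteq[d]}$ of subsets
of $A$. Tuples are compared entrywise.

\subsection{Hilbert modules}

Let $E$ be a Hilbert $A$-module, with adjointable operators $\bB(E)$ and
compact operators $\bK(E)$ \cite{Lan95}, and let $I\subseteq A$ be an
ideal. We use the following facts from \cite[Section 1]{Kat07}. The set
$EI$ is a closed submodule, and
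\[
\xi\in EI \iff \sca{\xi,\xi}\in I \iff \sca{E,\xi}\subseteq I .
\]
The quotient $[E]_I:=E/EI$ is a Hilbert $A/I$-module. There is an induced
$*$-homomorphism $\bB(E)\to\bB([E]_I)$, $S\mapsto[S]_I$, and $[S]_I=0$
exactly when $SE\subseteq EI$. It maps $\bK(E)$ onto $\bK([E]_I)$, and its
kernel in $\bK(E)$ is
\[
\bK(EI)=[\Theta_{\xi b,\eta}\mid \xi,\eta\in E,\ b\in I].
\]

\subsection{Product systems over $\bZ_+^d$}

A \emph{product system} $X$ consists of C*-correspondences $X_n$ over $A$,
for $n\in\bZ_+^d$, with $X_0=A$, and an associative multiplication
$X_n\times X_m\to X_{n+m}$. The multiplication is given by the module
actions when $n=0$ or $m=0$, and it induces a unitary
$X_n\otimes_AX_m\cong X_{n+m}$ when $n\neq0$. The left actions $\phi_n$
may be degenerate, non-injective and non-compact.

For $0\neq r\leq n$ define $\iota_r^n\colon\bB(X_r)\to\bB(X_n)$ by
$\iota_r^n(S)(\xi\eta)=(S\xi)\eta$. We identify $\bK(X_0)$ with $A$ and
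put $\iota_0^n=\phi_n$. The system is \emph{compactly aligned} if
\[
\iota_r^{r\vee n}(\bK(X_r))\,\iota_n^{r\vee n}(\bK(X_n))
\subseteq\bK(X_{r\vee n})
\]
for all $r,n$. It is \emph{strong compactly aligned} if, in addition,
$\iota_r^{r+e_i}(\bK(X_r))\subseteq\bK(X_{r+e_i})$ whenever $r\neq0$ and
$r_i=0$. By iteration the latter condition gives
\begin{equation}\label{eq:sca}
\iota_r^{r\vee 1_F}(\bK(X_r))\subseteq\bK(X_{r\vee 1_F})
\qquad (r\neq0,\ F\subseteq[d]).
\end{equation}

For an ideal $I\subseteq A$ consider the ideal
\[
X_n^{-1}(I):=\{a\in A\mid \sca{X_n,aX_n}\subseteq I\}
=\{a\in A\mid[\phi_n(a)]_I=0\}.
\]
The maps $X_n^{-1}$ preserve intersections, and $X_0^{-1}$ is the
identity. From
$\sca{\xi\eta,a\xi'\eta'}=\sca{\eta,\sca{\xi,a\xi'}\eta'}$ we get
$X_n^{-1}\circ X_m^{-1}=X_{n+m}^{-1}$, so these maps commute. A tuple of
ideals $\L$ is \emph{invariant} if $\L_F\subseteq X_n^{-1}(\L_F)$ for all
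$n\perp F$, and \emph{partially ordered} if $\L_F\subseteq\L_D$ for
$F\subseteq D$.

An ideal $I$ is \emph{positively invariant} if $I\subseteq X_n^{-1}(I)$
for all $n$. In that case $(X_nI)X_m\subseteq X_{n+m}I$, so the
multiplication descends to a product system $[X]_I:=\{[X_n]_I\}_n$ over
$A/I$. Its connecting maps are given by
$[S]_I\mapsto[\iota_r^n(S)]_I$. Since compact operators lift, $[X]_I$
inherits compact alignment and strong compact alignment from $X$.

\subsection{Representations and cores}\label{Ss:reps}

Let $X$ be compactly aligned. A \emph{representation} $(\pi,t)$ consists
of linear maps $t_n$ from the $X_n$ into a C*-algebra, with $t_0=\pi$ a
$*$-homomorphism, such that $t_n(\xi)t_m(\eta)=t_{n+m}(\xi\eta)$ and
$t_n(\xi)^*t_n(\xi')=\pi(\sca{\xi,\xi'})$. It induces $*$-homomorphisms
$\psi_n$ on $\bK(X_n)$ with
$\psi_n(\Theta_{\xi,\eta})=t_n(\xi)t_n(\eta)^*$. They satisfy
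$\psi_r(k)t_n(\xi)=t_n(\iota_r^n(k)\xi)$ for $r\leq n$. The representation
is \emph{Nica-covariant} if
\[
\psi_r(k)\psi_n(k')=
\psi_{r\vee n}\big(\iota_r^{r\vee n}(k)\,\iota_n^{r\vee n}(k')\big)
\qquad(k\in\bK(X_r),\ k'\in\bK(X_n)).
\]
It then obeys the Wick ordering \cite{Fow02}
\begin{equation}\label{eq:wick}
t_r(X_r)^*t_n(X_n)\subseteq
[\,t_{r\vee n-r}(X_{r\vee n-r})\,t_{r\vee n-n}(X_{r\vee n-n})^*\,].
\end{equation}

The algebra $\NT_X$ is generated by the universal Nica-covariant
representation $(\ol\pi,\ol t)$. It carries the gauge action
$\gamma_z(\ol t_n(\xi))=z^n\,\ol t_n(\xi)$ of $\mathbb{T}^d$. If $I$ is
positively invariant, then the Nica-covariant representations of $[X]_I$
are the same as those of $X$ with $\pi(I)=\{0\}$, because
$t_n(X_nI)=t_n(X_n)\pi(I)$. Therefore
\begin{equation}\label{eq:quot}
\NT_{[X]_I}=\NT_X/\sca{\ol\pi(I)},
\quad\text{with $\ol\psi_n(k)$ mapping to $\ol\psi_n([k]_I)$.}
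\end{equation}

The \emph{cores} are the spaces
\[
B_{[0,m]}:=\sum_{r\leq m}\ol\psi_r(\bK(X_r)),\qquad
B_{(0,m]}:=\sum_{0\neq r\leq m}\ol\psi_r(\bK(X_r)),
\]
with $B_{(0,0]}=\{0\}$. They are C*-subalgebras \cite[Lemma 3.6]{CLSV11},
and by \eqref{eq:wick} the union of the $B_{[0,m]}$ is dense in the fixed
point algebra of $\gamma$. Consequently, for gauge-invariant ideals
$\fJ_1$ and $\fJ_2$,
\begin{equation}\label{eq:cores}
\fJ_1\cap B_{[0,m]}\subseteq\fJ_2\ \text{ for all }m
\quad\Longrightarrow\quad \fJ_1\subseteq\fJ_2 .
\end{equation}
Indeed, an ideal of an inductive limit is the closure of its intersections
with the terms \cite[Lemma III.4.1]{Dav96}. So $\fJ_2$ contains
$\int\gamma_z(f^*f)\,dz$ for every $f\in\fJ_1$. Averaging is faithful on
$\NT_X/\fJ_2$, and thus $f\in\fJ_2$.

Finally, $\NT_X$ acts on the Fock module $\F X=\bigoplus_nX_n$ by
$\ol t_r(\xi)\eta=\xi\eta$. The operator $\ol t_r(\xi)^*$ maps $X_n$ into
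$X_{n-r}$ if $r\leq n$, and to zero otherwise. In this action $\gamma_z$
is implemented by the unitary that multiplies $X_n$ by $z^n$. For
$f\in\NT_X$ we write $f_n\in\bB(X_n)$ for the compression of $f$ to $X_n$.
An element $f=\sum_{r\leq m}\ol\psi_r(k_r)$ of a core acts diagonally,
with
\begin{equation}\label{eq:blocks}
f_n=\sum_{r\leq m\wedge n}\iota_r^n(k_r).
\end{equation}

\section{T-families and ideals of $\NT_X$}\label{S:T}

\subsection{T-families}

\begin{definition}\label{D:T}
A tuple of ideals $\L$ is a \emph{T-family} \cite{Bil23} if
\[
\L_F=X_i^{-1}(\L_F)\cap\L_{F\cup\{i\}}
\qquad\text{whenever } i\notin F .
\]
We call a T-family \emph{compact} if
$[\phi_i(a)]_{\L_\mt}\in\bK([X_i]_{\L_\mt})$ for all $a\in\L_{[d]}$ and
$i\in[d]$.
\end{definition}

A T-family is clearly invariant and partially ordered. Compactness is
automatic for proper systems. It fails for $d=1$, $A=\mathbb{C}$,
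$X_1=\ell^2$, $\L_\mt=\{0\}$ and $\L_{\{1\}}=\mathbb{C}$.

\begin{lemma}\label{L:norm}
Let $\L$ be a T-family of a product system $X$, and let $F\subseteq[d]$.
\begin{enumerate}
\item If $D\cap F=\mt$, then
$\L_F=\L_{F\cup D}\cap\bigcap_{i\in D}X_i^{-1}(\L_F)$.
\item If $m\perp F$ and $a\in A$, then
\[
\|a+\L_F\|=\max_{n\leq m}\big\|[\phi_n(a)]_{\L_{F\cup G(m,n)}}\big\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forward inclusion is clear. Let $a$ belong to the right hand side,
pick $i\in D$, and put $D'=D\setminus\{i\}$. Then
$a\in X_i^{-1}(\L_{F\cup D'})\cap\L_{F\cup D}=\L_{F\cup D'}$. Removing the
elements of $D$ one at a time gives $a\in\L_F$.

(ii) Injective $*$-homomorphisms are isometric, so it is enough to show
that
\[
a\mapsto\big([\phi_n(a)]_{\L_{F\cup G(m,n)}}\big)_{n\leq m}
\]
has kernel $\L_F$. The kernel contains $\L_F$, as $\L$ is invariant and
partially ordered. Conversely, apply $X_n^{-1}$ to (i) with $D=G(m,n)$ to
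get
\[
X_n^{-1}(\L_F)=X_n^{-1}(\L_{F\cup G(m,n)})\cap
\bigcap_{i\in G(m,n)}X_{n+e_i}^{-1}(\L_F).
\]
By downward induction on $n\leq m$, an element of the kernel lies in every
$X_n^{-1}(\L_F)$. Now take $n=0$.
\end{proof}

\subsection{The tuple of an ideal}\label{Ss:tuple}

Let $X$ be compactly aligned and let $\fJ$ be an ideal of $\NT_X$. We
realise $C:=\NT_X/\fJ$ on the Hilbert space $H$ of its \emph{universal}
representation. Write $\rho\colon\NT_X\to C$ for the quotient map and
$(\pi,t)=(\rho\circ\ol\pi,\rho\circ\ol t)$.

Let $p_i$ be the projection onto $[t_i(X_i)H]$. It is the strong limit of
$\psi_i(u_\lambda)$, for any approximate unit $(u_\lambda)$ of $\bK(X_i)$.
If $n_i>0$, then $p_it_n(\xi)=t_n(\xi)$. If $n_i=0$, then $p_i$ commutes
with $t_n(X_n)$, because
\[
t_n(X_n)t_i(X_i)\subseteq[t_i(X_i)t_n(X_n)]
\quad\text{and}\quad
t_n(X_n)^*t_i(X_i)\subseteq[t_i(X_i)t_n(X_n)^*].
\]
In particular the $p_i$ commute with $\pi(A)$ and with each other. Hence
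the projections $q_F:=\prod_{i\in F}(1-p_i)$, with $q_\mt=1$, satisfy
\begin{equation}\label{eq:q}
q_F\,t_n(\xi)=
\begin{cases}
t_n(\xi)\,q_F & \text{if } n\perp F,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{L:bidual}
In this setting $\L^\fJ_F=\{a\in A\mid\pi(a)q_F=0\}$ for every
$F\subseteq[d]$. Thus $\L^\fJ_F$ is an ideal, and for $\xi\in X_n$ we have
\begin{equation}\label{eq:vanish}
t_n(\xi)q_F=0\iff\xi\in X_n\L^\fJ_F .
\end{equation}
\end{lemma}

\begin{proof}
Put $B:=\rho(B_{(0,1_F]})$. This is a C*-algebra with
$\pi(A)B\subseteq B$, and $\L^\fJ_F=\pi^{-1}(B)$ by \eqref{eq:LJ}. Since
$Bq_F=\{0\}$ by \eqref{eq:q}, we have $\pi(\L_F^\fJ)q_F=\{0\}$.

Conversely, suppose that $\pi(a)q_F=0$. The weak operator closure of $B$
is an algebra containing $p_i$ for $i\in F$. So it contains $1-q_F$, and
hence $\pi(a)=\pi(a)(1-q_F)$. In the universal representation every
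bounded functional on $C$ is weak operator continuous. By the Hahn-Banach
Theorem, an element of $C$ in the weak operator closure of $B$ therefore
lies in $B$. Thus $a\in\L^\fJ_F$.

The map $a\mapsto\pi(a)q_F$ is a $*$-homomorphism, so its kernel is an
ideal. Equivalence \eqref{eq:vanish} follows from
$(t_n(\xi)q_F)^*(t_n(\xi)q_F)=\pi(\sca{\xi,\xi})q_F$.
\end{proof}

\begin{proposition}\label{P:isT}
If $X$ is compactly aligned, then $\L^\fJ$ is a T-family for every ideal
$\fJ$ of $\NT_X$.
\end{proposition}

\begin{proof}
Let $i\notin F$. Then $\pi(a)q_F=0$ if and only if
$\pi(a)q_{F\cup\{i\}}=0$ and $\pi(a)q_Fp_i=0$. The last condition says
that $\pi(a)q_Ft_i(\xi)=t_i(a\xi)q_F$ vanishes for all $\xi\in X_i$. By
\eqref{eq:vanish} this means that $a\in X_i^{-1}(\L^\fJ_F)$.
\end{proof}

\begin{theorem}\label{T:test}
Let $X$ be compactly aligned, let $\fJ$ be an ideal of $\NT_X$, and let
$f\in B_{[0,m]}$. Then $f\in\fJ$ if and only if
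$f\,\F X\subseteq Y_m(\L^\fJ)$.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{eq:key}
\rho(f)\,t_n(\xi)\,q_{G(m,n)}=t_n(f_n\xi)\,q_{G(m,n)}
\qquad(n\in\bZ_+^d,\ \xi\in X_n).
\end{equation}
By linearity we may take $f=\ol\psi_r(k)$ with $r\leq m$. If $r\leq n$,
then $f_n=\iota_r^n(k)$ and $\psi_r(k)t_n(\xi)=t_n(f_n\xi)$. Otherwise
$f_n=0$, and $n_i<r_i\leq m_i$ for some $i$. This $i$ lies in $G(m,n)$ and
in the support of $r\vee n-n$. Hence
$t_r(X_r)^*t_n(\xi)q_{G(m,n)}=\{0\}$ by \eqref{eq:wick} and \eqref{eq:q},
and both sides of \eqref{eq:key} vanish.

By \eqref{eq:vanish} and \eqref{eq:key}, the inclusion
$f\,\F X\subseteq Y_m(\L^\fJ)$ is equivalent to
\begin{equation}\label{eq:kills}
\rho(f)\,t_n(X_n)\,q_{G(m,n)}=\{0\}\quad\text{for all }n .
\end{equation}
This certainly holds when $\rho(f)=0$.

Conversely, assume \eqref{eq:kills}. We show that
$\rho(f)t_n(X_n)=\{0\}$ for $n\leq m$, by downward induction on $n$. For
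$i\in G(m,n)$ we have $n+e_i\leq m$. The inductive hypothesis then gives
$\rho(f)t_n(X_n)t_i(X_i)=\{0\}$, that is, $\rho(f)t_n(X_n)p_i=\{0\}$.
Therefore
\[
\rho(f)t_n(X_n)=\rho(f)t_n(X_n)q_{G(m,n)}=\{0\}.
\]
(For $n=m$ the set $G(m,n)$ is empty and no hypothesis is needed.) Since
$\rho(f)^*$ lies in $[t_n(X_n)t_n(X_n)^*\mid n\leq m]$, we conclude that
$\rho(f)\rho(f)^*=0$.
\end{proof}

\begin{corollary}\label{C:order}
Let $X$ be compactly aligned, and let $\fJ_1,\fJ_2$ be gauge-invariant
ideals of $\NT_X$. Then $\fJ_1\subseteq\fJ_2$ if and only if
$\L^{\fJ_1}\subseteq\L^{\fJ_2}$.
\end{corollary}

\begin{proof}
One direction is clear from \eqref{eq:LJ}. If
$\L^{\fJ_1}\subseteq\L^{\fJ_2}$, then
$\fJ_1\cap B_{[0,m]}\subseteq\fJ_2$ for all $m$ by Theorem~\ref{T:test},
and \eqref{eq:cores} applies.
\end{proof}

\subsection{The ideal of a T-family}

\begin{proposition}\label{P:exist}
Let $X$ be compactly aligned and let $\L$ be a T-family. Then the set
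$\fF^\L$ of \eqref{eq:FL} is a gauge-invariant ideal of $\NT_X$, and its
tuple is contained in $\L$.
\end{proposition}

\begin{proof}
Write $Y_m=Y_m(\L)$. The set $G(m,n)$ increases with $m$, decreases with
$n$, and equals $G(m+r,n+r)$. As $\L$ is partially ordered and $\NT_X$
acts by module maps, we get
\[
Y_m\subseteq Y_{m+r},\qquad
\ol t_r(X_r)\,Y_m\subseteq Y_{m+r},\qquad
\ol t_r(X_r)^*\,Y_m\subseteq Y_m .
\]
So the elements $f$ with $f\,\F X\subseteq Y_m$ for some $m$ form a linear
space that is stable under left multiplication by the generators and their
adjoints. It is evidently stable under right multiplication by $\NT_X$. It
is also stable under $\gamma$, since each $Y_m$ is graded. Its closure
$\fF^\L$ is thus a gauge-invariant ideal.

Now suppose that $f=\ol\pi(a)+b\in\fF^\L$ with $b\in B_{(0,1_F]}$. We must
show that $a\in\L_F$. Given $\varepsilon>0$, choose $g\in\NT_X$ and $m$
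with $\|f-g\|<\varepsilon$ and $g\,\F X\subseteq Y_m$. Let $m'$ be
obtained from $m$ by setting the coordinates in $F$ to zero.

For $n\leq m'$ we have $n\perp F$, so $f_n=\phi_n(a)$ by
\eqref{eq:blocks}. Moreover
\[
g_nX_n\subseteq X_n\L_{G(m,n)}\subseteq X_n\L_{F\cup G(m',n)}.
\]
Lemma~\ref{L:norm}(ii) now gives
\[
\|a+\L_F\|
=\max_{n\leq m'}\big\|[f_n-g_n]_{\L_{F\cup G(m',n)}}\big\|
\leq\|f-g\|<\varepsilon .
\]
Hence $a\in\L_F$.
\end{proof}

\section{NT-$2^d$-tuples and the parametrisation}\label{S:NT}

\subsection{NT-$2^d$-tuples}

We recall the definitions of \cite{DeK23}, for $X$ strong compactly
aligned. Given an ideal $I\subseteq A$ and $\mt\neq F\subseteq[d]$, put
$X_F^{-1}(I):=\bigcap_{0\neq n\leq1_F}X_n^{-1}(I)$ and
\[
J_F(I,X):=\{a\in A\mid [\phi_i(a)]_I\in\bK([X_i]_I)
\text{ for all } i\in[d],\ aX_F^{-1}(I)\subseteq I\}.
\]
Put $N_F:=\bigcap_{i\in F}\ker\phi_i$, with $N_\mt:=A$. For $F\neq\mt$ we
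have $N_F=X_F^{-1}(\{0\})$, and the ideals of \cite{DK21} are
\[
\J_F(X):=J_F(\{0\},X)
=N_F^\perp\cap\bigcap_{i\in[d]}\phi_i^{-1}(\bK(X_i)),
\qquad
\I_F(X):=\bigcap_{n\perp F}X_n^{-1}(\J_F(X)).
\]
For a tuple of ideals $\L$ and $\mt\neq F\subsetneq[d]$, put
\begin{align*}
\L_{\inv,F}&:=\bigcap_{n\perp F}X_n^{-1}
\Big(\bigcap_{D\supsetneq F}\L_D\Big),\\
\L_{\lim,F}&:=\Big\{a\in A \;\Big|\;
\lim_{n\perp F}\|\phi_n(a)+\bK(X_n\L_F)\|=0\Big\},
\end{align*}
where the limit is over the directed set $\{n\mid n\perp F\}$.

\begin{definition}\label{D:NT}
A tuple of ideals $\L$, with $I:=\L_\mt$, is an \emph{NT-$2^d$-tuple}
\cite[Definition 4.1.4]{DeK23} if:
\begin{enumerate}
\item $\L_F\subseteq J_F(I,X)$ for all $F\neq\mt$;
\item $\L$ is invariant;
\item $\L$ is partially ordered;
\item the tuple $\L'=[\L]_I:=\{\L_F/I\}_F$ of $[X]_I$ satisfies
\[
\I_F([X]_I)\cap\L'_{\inv,F}\cap\L'_{\lim,F}\subseteq\L'_F
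\qquad(\mt\neq F\subsetneq[d]).
\]
\end{enumerate}
\end{definition}

In \cite{DeK23}, condition (iv) also has cases $F=\mt$ and $F=[d]$, which
hold automatically.

\begin{proposition}\label{P:NT=T}
If $X$ is strong compactly aligned, then its NT-$2^d$-tuples are precisely
its compact T-families.
\end{proposition}

\begin{proof}
For either kind of tuple, $I=\L_\mt$ is positively invariant and lies in
every $\L_F$. For an ideal $J\supseteq I$, the ideal $X_n^{-1}(J)$ is the
preimage of $[X_n]_I^{-1}(J/I)$, and hence $J_F(I,X)$ is the preimage of
$\J_F([X]_I)$. So each of the two properties holds for $\L$ exactly when
it holds for $[\L]_I$, and we may assume that $\L_\mt=\{0\}$. For a
partially ordered tuple, condition (i) then reads
\begin{equation}\label{eq:i}
\phi_j(\L_{[d]})\subseteq\bK(X_j)\ \text{ for all }j,
\qquad
\L_F\cap N_F=\{0\}\ \text{ for all }F .
\end{equation}

Let $\L$ be a compact T-family. Conditions (ii) and (iii) are clear, and
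\eqref{eq:i} follows from compactness and Lemma~\ref{L:norm}(i), applied
to the pair $\mt,F$. For (iv), let $a\in\L_{\inv,F}\cap\L_{\lim,F}$ and
$m\perp F$. In Lemma~\ref{L:norm}(ii) the terms with $n\neq m$ vanish,
since $a\in\L_{\inv,F}$ and $F\cup G(m,n)\supsetneq F$. Thus
\[
\|a+\L_F\|=\|[\phi_m(a)]_{\L_F}\|\leq\|\phi_m(a)+\bK(X_m\L_F)\|.
\]
Taking the limit over $m\perp F$ gives $a\in\L_F$.

Conversely, let $\L$ be an NT-$2^d$-tuple. Compactness is contained in
\eqref{eq:i}. Fix $i\notin F$ and put
\[
M:=X_i^{-1}(\L_F)\cap\L_{F\cup\{i\}} .
\]
Then $\L_F\subseteq M$ by (ii) and (iii). We prove that $M\subseteq\L_F$
by downward induction on $F$.

For each $j$ we have
$\ker\phi_j\subseteq\ker\phi_{e_i+e_j}=X_i^{-1}(\ker\phi_j)$, and so
$N_F\subseteq X_i^{-1}(N_F)$. Hence
$M\cap N_F\subseteq X_i^{-1}(\L_F\cap N_F)=\ker\phi_i$, and therefore
\[
M\cap N_F\subseteq\L_{F\cup\{i\}}\cap N_{F\cup\{i\}}=\{0\}.
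\]
This settles the case $F=\mt$. For $F\neq\mt$ it gives
$M\subseteq\J_F(X)$, because $M\subseteq\L_{[d]}$. It remains to place $M$
in each of the three ideals occurring in (iv).

First, $M\subseteq X_j^{-1}(M)$ for all $j\notin F$. For $j=i$ this holds
because $\L_F\subseteq M$. For $j\neq i$ it follows from (ii), as
$X_i^{-1}$ and $X_j^{-1}$ commute. Thus $M\subseteq X_n^{-1}(M)$ for all
$n\perp F$, and so $M\subseteq\I_F(X)$.

Next, let $D\supsetneq F$. If $i\in D$, then $M\subseteq\L_D$ by (iii). If
$i\notin D$, then
$M\subseteq X_i^{-1}(\L_D)\cap\L_{D\cup\{i\}}=\L_D$ by the inductive
hypothesis. Together with the previous paragraph, this gives
$M\subseteq\L_{\inv,F}$.

Finally, we claim that $\phi_n(M)\subseteq\bK(X_n)$ for $n\perp F$. This
is known for $|n|\leq1$. If it holds for some $n\neq0$ with $n\perp F$,
then $\phi_n(M)\subseteq\bK(X_nM)$, as $M\subseteq X_n^{-1}(M)$. For
$b\in M$ and $j\notin F$ the operator
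\[
\iota_n^{n+e_j}(\Theta_{\xi b,\eta})=\tau_\xi\,\phi_j(b)\,\tau_\eta^*
\]
is compact, where $\tau_\xi\colon X_j\to X_{n+e_j}$ is the adjointable map
$\zeta\mapsto\xi\zeta$. So the claim holds for $n+e_j$, and it follows by
induction. When $n\perp F$ and $n\geq e_i$, we also have
$M\subseteq X_i^{-1}(\L_F)\subseteq X_n^{-1}(\L_F)$ by (ii). Thus
$\phi_n(M)\subseteq\bK(X_n\L_F)$ for all such $n$, and
$M\subseteq\L_{\lim,F}$.

Condition (iv) now yields $M\subseteq\L_F$.
\end{proof}

\subsection{The parametrisation}

A tuple $\R$ is \emph{relative} if $\phi_i(\R_F)\subseteq\bK(X_i)$
whenever $i\in F$. By \eqref{eq:sca} we can then form the elements
\begin{equation}\label{eq:cnp}
\sum_{r\leq1_F}(-1)^{|r|}\,\ol\psi_r(\phi_r(a))
\qquad(F\subseteq[d],\ a\in\R_F).
\end{equation}
The \emph{relative Cuntz-Nica-Pimsner algebra} $\NO(\R,X)$ is the quotient
of $\NT_X$ by the ideal that they generate. If $\L$ is an NT-$2^d$-tuple
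and $I=\L_\mt$, then $[\L]_I$ is a relative tuple of $[X]_I$. As in
\cite{DeK23}, we define $\fJ^\L$ to be the kernel of the composite
\[
\NT_X\longrightarrow\NT_{[X]_I}\longrightarrow\NO([\L]_I,[X]_I).
\]
Strong compact alignment enters the proof through the next two lemmas.

\begin{lemma}\label{L:compact}
If $X$ is strong compactly aligned, then the T-family $\L^\fJ$ is compact
for every ideal $\fJ$ of $\NT_X$.
\end{lemma}

\begin{proof}
We keep the notation of Subsection~\ref{Ss:tuple}. Fix $i\in[d]$ and
$a\in\L^\fJ_{[d]}$, and write $\pi(a)$ as a finite sum of terms
$\psi_r(k_r)$ with $r\neq0$. Let $(u_\lambda)$ be an approximate unit of
$\bK(X_i)$. For each $r$ put $w=r\vee e_i$. Then $\iota_r^w(k_r)$ is
compact by \eqref{eq:sca}, while the self-adjoint contractions
$\iota_i^w(u_\lambda)$ tend to the identity pointwise on $X_w$. Hence
\[
\psi_r(k_r)\psi_i(u_\lambda)
=\psi_w\big(\iota_r^w(k_r)\,\iota_i^w(u_\lambda)\big)
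\]
converges in norm.

It follows that $\pi(a)\psi_i(u_\lambda)=\psi_i(\phi_i(a)u_\lambda)$
converges in norm. Its limit is $\pi(a)p_i$, and so
$\pi(a)p_i=\psi_i(k)$ for some $k\in\bK(X_i)$. Then $t_i(a\xi-k\xi)=0$ for
all $\xi\in X_i$. By \eqref{eq:vanish} with $F=\mt$, we obtain
$[\phi_i(a)]_{\L^\fJ_\mt}=[k]_{\L^\fJ_\mt}$.
\end{proof}

\begin{lemma}\label{L:rel}
Let $X$ be strong compactly aligned, let $\L$ be a compact T-family, and
let $a\in\L_F$. Then operators $k_r$ as in \eqref{eq:rel} exist, and for
every choice of them the element \eqref{eq:rel} belongs to $\fF^\L$.
\end{lemma}

\begin{proof}
Put $I=\L_\mt$. Since $a\in\L_{[d]}$, each $[\phi_i(a)]_I$ lifts to some
$k_i\in\bK(X_i)$. For $0\neq r\leq1_F$ we may then take
$k_r=\iota_i^r(k_i)$ for any $i\in\supp r$. This operator is compact by
\eqref{eq:sca}.

Let $f$ be the element \eqref{eq:rel} for an arbitrary admissible choice
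of the $k_r$. If $n\not\perp F$, then \eqref{eq:blocks} gives
\[
[f_n]_I=\Big(\sum_{r\leq n\wedge1_F}(-1)^{|r|}\Big)[\phi_n(a)]_I=0,
\]
and so $f_nX_n\subseteq X_nI\subseteq X_n\L_{G(1_F,n)}$. If $n\perp F$,
then $G(1_F,n)=F$, and $f_nX_n=aX_n\subseteq X_n\L_F$ by invariance. Thus
$f\,\F X\subseteq Y_{1_F}(\L)$.
\end{proof}

\begin{theorem}\label{T:main}
Let $X$ be strong compactly aligned. Then $\fJ\mapsto\L^\fJ$ is an order
isomorphism from the gauge-invariant ideals of $\NT_X$ onto the
NT-$2^d$-tuples of $X$, with inverse $\L\mapsto\fJ^\L$. Moreover,
$\fJ^\L$ is generated by the elements \eqref{eq:rel}, and it equals
$\fF^\L$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:NT=T} we may work with compact T-families. The map
$\fJ\mapsto\L^\fJ$ takes values among them by Proposition~\ref{P:isT} and
Lemma~\ref{L:compact}. It is an order embedding by
Corollary~\ref{C:order}.

Let $\L$ be a compact T-family, and let $\fR$ be the ideal generated by
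the elements \eqref{eq:rel}. These are fixed by $\gamma$, so $\fR$ is
gauge-invariant. Lemma~\ref{L:rel} shows that $\L\subseteq\L^\fR$ and
$\fR\subseteq\fF^\L$. Together with Proposition~\ref{P:exist}, this gives
\[
\L\subseteq\L^\fR\subseteq\L^{\fF^\L}\subseteq\L .
\]
Hence the map is onto, and its inverse sends $\L$ to $\fR=\fF^\L$.

It remains to see that $\fR=\fJ^\L$. Put $I=\L_\mt$. By \eqref{eq:quot},
the elements \eqref{eq:rel} with $F=\mt$ generate the kernel of
$\NT_X\to\NT_{[X]_I}$. This map sends the set of all elements
\eqref{eq:rel} onto the set of elements \eqref{eq:cnp} for the tuple
$[\L]_I$ of $[X]_I$. Therefore $\fR$ is the preimage of the ideal that
defines $\NO([\L]_I,[X]_I)$, and this preimage is $\fJ^\L$.
\end{proof}

\section{Applications}\label{S:app}

\subsection{Relative Cuntz-Nica-Pimsner algebras}

The membership test also gives the relative form of the parametrisation,
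\cite[Theorem 4.2.11]{DeK23}.

\begin{corollary}
Let $X$ be strong compactly aligned and let $\R$ be a relative tuple. Then
the gauge-invariant ideals of $\NO(\R,X)$ are order isomorphic to the
NT-$2^d$-tuples that contain $\R$.
\end{corollary}

\begin{proof}
These ideals correspond to the gauge-invariant ideals $\fJ$ of $\NT_X$
that contain all the elements \eqref{eq:cnp}. Let $f$ be such an element,
associated with $a\in\R_F$. By \eqref{eq:blocks}, $f_n=\phi_n(a)$ for
$n\perp F$, and $f_n=0$ otherwise. By Theorem~\ref{T:test}, $f\in\fJ$ if
and only if $aX_n\subseteq X_n\L^\fJ_F$ for all $n\perp F$. As $\L^\fJ$ is
invariant, this is equivalent to $a\in\L^\fJ_F$. Now apply
Theorem~\ref{T:main}.
\end{proof}

\subsection{Compactly aligned product systems}

Section~\ref{S:T} does not use strong compact alignment. So tuples
classify gauge-invariant ideals without it, although their description is
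then less explicit.

\begin{corollary}
Let $X$ be compactly aligned. Then $\fJ\mapsto\L^\fJ$ is an order
isomorphism from the gauge-invariant ideals of $\NT_X$ onto the T-families
$\L$ with the following property: for all $F\subseteq[d]$ and $a\in\L_F$
there is $b\in B_{(0,1_F]}$ such that
$(\ol\pi(a)+b)\,\F X\subseteq Y_{1_F}(\L)$. The inverse is
$\L\mapsto\fF^\L$.
\end{corollary}

\begin{proof}
Each $\L^\fJ$ is a T-family with this property, by
Proposition~\ref{P:isT} and Theorem~\ref{T:test}. Conversely, the property
implies that $\L\subseteq\L^{\fF^\L}$, and equality holds by
Proposition~\ref{P:exist}. Corollary~\ref{C:order} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil23}
B.~Bilich, \emph{Ideal structure of Nica-Toeplitz algebras},
arXiv:2310.03387.

\bibitem{CLSV11}
T.M.~Carlsen, N.S.~Larsen, A.~Sims and S.T.~Vittadello,
\emph{Co-universal algebras associated to product systems, and
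gauge-invariant uniqueness theorems},
Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 563--600.

\bibitem{Dav96}
K.R.~Davidson, \emph{C*-algebras by example},
Fields Institute Monographs 6, Amer. Math. Soc., 1996.

\bibitem{Des26}
J.A.~Dessi, \emph{Gauge-invariant ideal structure of C*-algebras
associated with proper product systems over $\bZ_+^d$}, arXiv:2604.04697.

\bibitem{DeK23}
J.A.~Dessi and E.T.A.~Kakariadis, \emph{Equivariant Nica-Pimsner quotients
associated with strong compactly aligned product systems},
arXiv:2310.04175.

\bibitem{DK21}
A.~Dor-On and E.T.A.~Kakariadis, \emph{Operator algebras for higher rank
analysis and their application to factorial languages},
J. Anal. Math. \textbf{143} (2021), 555--613.

\bibitem{Fow02}
N.J.~Fowler, \emph{Discrete product systems of Hilbert bimodules},
Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Fre23}
A.~Frei, \emph{Relative Cuntz-Pimsner algebras: classification of
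gauge-equivariant representations: a simple and complete picture},
arXiv:2301.03083.

\bibitem{Kat07}
T.~Katsura, \emph{Ideal structure of C*-algebras associated with
C*-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

\bibitem{Kwa13}
B.K.~Kwa\'sniewski, \emph{C*-algebras generalizing both relative
Cuntz-Pimsner and Doplicher-Roberts algebras},
Trans. Amer. Math. Soc. \textbf{365} (2013), 1809--1873.

\bibitem{KL13}
B.K.~Kwa\'sniewski and A.V.~Lebedev, \emph{Crossed products by
endomorphisms and reduction of relations in relative Cuntz-Pimsner
algebras}, J. Funct. Anal. \textbf{264} (2013), 1806--1847.

\bibitem{LR96}
M.~Laca and I.~Raeburn, \emph{Semigroup crossed products and the Toeplitz
algebras of nonabelian groups},
J. Funct. Anal. \textbf{139} (1996), 415--440.

\bibitem{Lan95}
E.C.~Lance, \emph{Hilbert C*-modules}, London Math. Soc. Lecture Note
Series 210, Cambridge University Press, 1995.

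\bibitem{Seh19}
C.F.~Sehnem, \emph{On C*-algebras associated to product systems},
J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{SY10}
A.~Sims and T.~Yeend, \emph{C*-algebras associated to product systems of
Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\bibitem{Yam09}
S.~Yamashita, \emph{Cuntz-Krieger type uniqueness theorem for topological
higher-rank graph C*-algebras}, arXiv:0911.2978.

\end{thebibliography}

\end{document}
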